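\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TT}{T\overline{T}}

\title{The Exact Phase Space of 3D Gravity in a Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pure AdS$_3$ gravity inside a Dirichlet wall has a nonlinear algebra of boundary charges. Kraus, Monten and Myers obtained the associated symplectic form and spectrum to low order in $1/\sqrt c$. We solve the classical system in closed form. An explicit change of variables, whose inverse and image we determine, takes the nonlinear algebra to two commuting Virasoro algebras with the Brown--Henneaux central charge. This gives the exact deformed Alekseev--Shatashvili action and the exact $\TT$ relation between energy and levels. We then find which levels exist beyond perturbation theory. In the sector of global AdS$_3$, there is a solution at levels $N_\pm$ whose wall stays smooth for all time if and only if $2\pi\sqrt{cN_+/6}+2\pi\sqrt{cN_-/6}$ is less than the circumference of the wall divided by $4G$. On these solutions the energy is real, is minimized by the vacuum, and stays a finite distance from the branch point of the $\TT$ spectrum. We also prove an obstruction to quantizing the local charges.
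\end{abstract}

\tableofcontents

\section{Introduction}

Placing gravity inside a wall of finite size is one of the few ways to obtain sharply defined observables that do not refer to infinity. The problem is most tractable in three dimensions, where the only excitations of pure gravity are the boundary gravitons of Brown and Henneaux \cite{BH}. With a negative cosmological constant and a flat Dirichlet wall, the theory is conjectured \cite{MMV} to be dual to a $\TT$-deformed CFT \cite{SZ,CNST}.

We set the AdS radius to one, so that $c=3/2G$, and take the wall to be a cylinder of radius $R=\rho_c^{-1/2}$. The duality predicts that descendants of the vacuum at levels $N_\pm$ have momentum $P=N_+-N_-$ and energy
\begin{equation}\label{spec}
H=\frac{c}{6\rho_c}\left(1-\sqrt{1+\rho_c-\frac{12\rho_c}{c}(N_++N_-)+\frac{36\rho_c^2}{c^2}(N_+-N_-)^2}\,\right).
\end{equation}
This formula has two troubling features. It becomes complex when both levels are large. It also tends to $-\infty$ when $N_+\to\infty$ at fixed $N_-$.

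Kraus, Monten and Myers \cite{KMM} derived the Poisson algebra of the boundary stress tensor from gravity, and found a non-polynomial deformation of two Virasoro algebras. They computed the symplectic form and the Hamiltonian to cubic order around global AdS$_3$, and confirmed \eqref{spec} through $\mathcal O(1/\sqrt c)$. They left open both the closed form of the symplectic structure and the meaning of the two features just mentioned.

There has been progress on the first question. For a planar wall, \cite{Ebert} found order by order a field redefinition that brings the action to Nambu--Goto form. Reference \cite{KMR} explained this result using the trace equation and matched the spectrum, while noting that neither the redefinition nor the stress tensor was known in closed form. Virasoro symmetry with field-dependent coordinates was found holographically, using mixed boundary conditions at infinity, in \cite{GM,GG}. On the field theory side, related constructions appear in \cite{CKV,JT}, and perturbative quantum results in \cite{MMR}. Closest to us, Guica, Monten and Tsiares \cite{GMT} constructed exact Witt generators on the cylinder. They worked with the classical $\TT$ algebra, which lacks the central and higher-derivative terms of the gravitational one. On the second question, it is common to discard the complex levels by hand. To our knowledge, the levels carried by nonsingular gravitational solutions have not been determined.

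\subsubsection*{Summary and results}

We take the brackets of \cite{KMM} as our starting point and make no expansion in $1/c$, in $\rho_c$ or in the fields. There are three results.

\emph{1. An exact canonical map.} On the open set of states described by cutoff Ba\~nados metrics, defined in \eqref{patch}, the formulas \eqref{map} give a Poisson isomorphism onto an explicit open subset of the phase space of two Virasoro algebras with $c=3/2G$. This holds on every orbit, including those of conical defects and black holes. The inverse map \eqref{invA}--\eqref{invB}, together with \eqref{recon}, gives the stress tensor in closed form. The geometric action is \eqref{action}, and \eqref{spec} becomes an identity between functions on phase space. Our generators have the same form as those of \cite{GMT}. What we add is the proof that they linearize the full gravitational algebra, along with the inverse map and its domain.

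\emph{2. The exact range of levels.} Call a solution \emph{eternal} if its wall remains smooth for all time. In the sector of global AdS$_3$, every eternal solution lies in the domain of the canonical map. An eternal solution with levels $N_\pm\geq0$ exists if and only if
\begin{equation}\label{bound}
\boxed{\;2\pi\sqrt{\frac{cN_+}{6}}+2\pi\sqrt{\frac{cN_-}{6}}<\frac{2\pi R}{4G}\;}
\end{equation}
The left side is the Cardy expression evaluated on the levels, and the right side is the area of the wall over $4G$. It follows that every eternal solution in this sector obeys
\begin{equation}\label{window}
-\frac{c}{6(1+\sqrt{1+\rho_c})}\leq H<\frac{c}{6\rho_c}\left(1-\sqrt{\rho_c}\right),\qquad |P|<\frac{c}{6\rho_c},
\end{equation}
and the lower bound is attained only by global AdS$_3$. Thus a single regularity condition removes both troubling features of \eqref{spec}. The condition is strictly stronger than reality of the energy.

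\emph{3. An obstruction for local charges.} Classically the energy density on the wall is bounded above, its bracket with itself is linear, and by \eqref{window} the total energy of eternal solutions is bounded below. No quantum theory with a nonzero momentum density has all three properties.

The first two results concern the classical theory. We use them to quantize the levels in Section \ref{sec:quant}, but that step involves a prescription, and we do not construct quantum operators for the local stress tensor.

\subsubsection*{Outline}

Section \ref{sec:wall} writes the charge algebra as a reduction of two current algebras. Section \ref{sec:warm} puts the asymptotic theory in the same language. In Section \ref{sec:map} we construct the canonical map. Section \ref{sec:eternal} solves the time evolution and proves \eqref{bound}. Section \ref{sec:quant} treats quantization, and Section \ref{sec:disc} lists open problems. Two computations are placed in appendices.

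\section{Gravity with a Dirichlet wall}\label{sec:wall}

\subsection{Boundary data and charge algebra}

We work in Lorentzian signature, and all fields are smooth. The wall has metric $-dt^2+ds^2$ with $s=R\phi\cong s+2\pi R$. Here $t$ is proper time, which is $R$ times the time conjugate to $H$. A prime denotes the derivative of a function with respect to its argument.

A state is specified by two components of the extrinsic curvature on the slice $t=0$, namely $k=K_{ss}$ and $\tau=K_{st}$. In terms of the charge densities $q,\bar q$ of \cite{KMM},
\begin{equation}
k=1-\rho_c(q+\bar q),\qquad \tau=\rho_c(q-\bar q).
\end{equation}
Global AdS$_3$ has $\tau=0$ and $k=\alpha\equiv\sqrt{1+\rho_c}$. The brackets are singular at $k=0$, so the phase space $\Gamma$ consists of all periodic pairs $(k,\tau)$ with $k>0$. The smeared energy and momentum densities are
\begin{equation}
\Hc[a]=\frac1{8\pi G}\oint(1-k)\,a\,ds,\qquad \Pc[b]=\frac1{8\pi G}\oint\tau\,b\,ds .
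\end{equation}
The total charges $H=R\,\Hc[1]$ and $P=R\,\Pc[1]$ are
\begin{equation}\label{HP}
H=\frac c6R(R-M),\qquad P=\frac c6RJ,\qquad M\equiv\frac1{2\pi}\oint k\,ds,\qquad J\equiv\frac1{2\pi}\oint\tau\,ds .
\end{equation}

In these variables the algebra derived in Section 5.5 of \cite{KMM} reads
\begin{equation}\label{alg}
\begin{aligned}
8\pi G\,\{\Hc[a],\Hc[b]\}&=\oint\tau\,(a'b-ab')\,ds,\\
8\pi G\,\{\Pc[a],\Hc[b]\}&=\oint\Big[k\,ab'-\frac{a'}{k}\big(b''-(1-\tau^2)b\big)\Big]ds,\\
8\pi G\,\{\Pc[a],\Pc[b]\}&=\oint\tau\Big[a'b-ab'-\frac{a''b'-a'b''}{k^2}\Big]ds .
\end{aligned}
\end{equation}
To compare with \cite{KMM}, take $a=e^{-im\phi}$ and $b=e^{-in\phi}$, so that $R\,\Hc[a]=Q_m+\overline Q_{-m}$ and $R\,\Pc[a]=Q_m-\overline Q_{-m}$. The first and third lines are then direct transcriptions. For the second line, the integrand given there multiplies $e^{-i(m+n)\phi}$ and equals
\begin{equation}
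\frac{mn^2}{k}+R^2\Big[\frac{m(1-\tau^2)}{k}+nk\Big]+(m+n)\big(m^2-mn-R^2\big).
\end{equation}
The last term integrates to zero, and the others give \eqref{alg}.

\subsection{Symplectic form}

Introduce the $sl(2,\mathbb R)$ basis
\begin{equation}
e_0=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
e_1=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
e_2=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
and two connections on the boundary circle,
\begin{equation}\label{A}
A_\pm=k\,e_0+(1\pm\tau)\,e_1 .
\end{equation}
Consider the gauge transformations
\begin{equation}\label{gauge}
\delta A_\pm=D\eps_\pm\equiv\eps_\pm'+[\eps_\pm,A_\pm]
\end{equation}
with periodic $\eps_\pm$ that preserve the form \eqref{A}. Appendix \ref{app:vec} establishes two facts about them. First, they are exactly the Hamiltonian vectors $X_F=\{F,\cdot\}$ of the charges $F=\Hc[a]+\Pc[b]$. Second, for any variation $\delta$ in $\Gamma$, the parameters $\eps_\pm$ of $X_F$ obey
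\begin{equation}\label{pair}
\frac1{8\pi G}\oint\tr\big(\eps_+\delta A_+-\eps_-\delta A_-\big)\,ds=\delta F .
\end{equation}

The vectors \eqref{gauge} therefore span the tangent spaces to the symplectic leaves of \eqref{alg}. On a leaf the symplectic form is
\begin{equation}\label{Omega}
\Omega(\delta_1,\delta_2)=\frac1{8\pi G}\oint\tr\big(\eps_{1+}\delta_2A_+-\eps_{1-}\delta_2A_-\big)\,ds ,
\end{equation}
with the convention $\Omega(X_F,\delta)=\delta F$. Because $D$ is skew, $\Omega$ is antisymmetric and does not depend on the choice of $\eps_1$ representing $\delta_1$. It is nondegenerate by \eqref{pair}, since $a$ and $b$ are arbitrary. The algebra \eqref{alg} is thus a reduction of two current algebras, in the same way that the Virasoro algebra is a Drinfeld--Sokolov reduction of one \cite{CHvD}.

Hamiltonian flows preserve the holonomies of $A_\pm$ up to conjugation. Let $\Psi_\pm'=A_\pm\Psi_\pm$ with $\Psi_\pm(0)=1$. For global AdS$_3$, $A_\pm$ is conjugate to $e_0/R$. We accordingly define the \emph{vacuum sector} as the set of states for which, over one period, both paths $\Psi_\pm$ end at $-1$ and are homotopic to $e^{\theta e_0}$, $0\leq\theta\leq2\pi$. This set contains the whole orbit of global AdS$_3$ studied in \cite{KMM}.

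\section{Warmup: Asymptotic AdS$_3$}\label{sec:warm}

We collect the standard facts about Virasoro orbits \cite{AS,Witten,CJ} in the form needed below. For a $2\pi$-periodic function $T(\xi)$, set
\begin{equation}\label{Ahat}
\hat A=\begin{pmatrix}0&1\\T&0\end{pmatrix},\qquad
\hat\eps=\begin{pmatrix}-\tfrac12v'&v\\Tv-\tfrac12v''&\tfrac12v'\end{pmatrix}.
\end{equation}
The matrices $\hat\eps$ are the general gauge parameters that preserve the form of $\hat A$. They act by
\begin{equation}\label{coad}
\delta T=2Tv'+T'v-\tfrac12v''' .
\end{equation}
For two copies, the analog of \eqref{Omega} is
\begin{equation}\label{Omegahat}
\hat\Omega(\delta_1,\delta_2)=\frac1{8\pi G}\oint\big(v_{1+}\delta_2T_+-v_{1-}\delta_2T_-\big)\,d\xi .
\end{equation}
The modes $\Lc^\pm_n=\frac1{8\pi G}\oint T_\pm e^{\mp in\xi}d\xi$ then obey
\begin{equation}\label{vir}
i\{\Lc_m^\pm,\Lc_n^\pm\}=(m-n)\Lc^\pm_{m+n}+\frac c{12}m^3\delta_{m+n},\qquad\{\Lc^+_m,\Lc^-_n\}=0 .
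\end{equation}

The orbit through the constant $-\nu/4$ is parameterized by circle diffeomorphisms $f$ as
\begin{equation}\label{schw}
T=-\frac\nu4f'^2-\frac12\Big(\frac{f'''}{f'}-\frac32\frac{f''^2}{f'^2}\Big).
\end{equation}
Global AdS$_3$ has $\nu=1$, conical defects have $0<\nu<1$, and BTZ black holes have $\nu\leq0$. On a product of two such orbits, $\hat\Omega=\delta(\Upsilon_{\nu_+}[f_+]-\Upsilon_{\nu_-}[f_-])$, where
\begin{equation}
\Upsilon_\nu[f]=\frac c{48\pi}\oint\Big(\nu f'\delta f-\frac{\delta f''}{f'}\Big)d\xi
\end{equation}
is the Alekseev--Shatashvili potential.

Write $L$ for the mean value of $T$. On the vacuum orbit we define the level
\begin{equation}\label{level}
N=\Lc_0+\frac c{24}=\frac c{24}(4L+1).
\end{equation}
It is known that $N\geq0$, with equality only for $T=-1/4$ \cite{Witten,BFP}, and the proof is short. The vacuum holonomy condition says that every solution of $\psi''=T\psi$ is antiperiodic with one zero per period. By Sturm theory, zero is then the lowest antiperiodic eigenvalue of $-\p^2+T$. Evaluating the quadratic form of this operator on $\cos(\xi/2)$ and on $\sin(\xi/2)$ and adding gives $\frac14+L\geq0$. Equality forces both trial functions to be solutions, so that $T=-1/4$.

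\section{Canonical map at finite cutoff}\label{sec:map}

\subsection{Adapted coordinates}

On the boundary circle define a state-dependent angle $\sigma\cong\sigma+2\pi$ by
\begin{equation}\label{sigma}
d\sigma=\frac{k}{M}\,ds,\qquad\oint(s-R\sigma)\,d\sigma=0 .
\end{equation}
The second condition fixes the additive constant, and this choice will be essential. Let
\begin{equation}
y_\pm(\sigma)=M\,\frac{1\pm\tau}{k}.
\end{equation}
The mean of $y_\pm$ over $\sigma$ is $R\pm J$. Let $Y_\pm(\sigma)$ be the primitive of $y_\pm-(R\pm J)$ with zero mean. The state is recovered from $(M,y_+,y_-)$ by
\begin{equation}\label{recon}
s=R\sigma+\frac{Y_++Y_-}2,\qquad k=\frac{2M}{y_++y_-},\qquad\tau=\frac{y_+-y_-}{y_++y_-}.
\end{equation}
So $\Gamma$ is the set of triples $(M,y_+,y_-)$ such that $M>0$ and $y_++y_-$ is positive with mean $2R$.

Now restrict to the open set
\begin{equation}\label{patch}
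\Uc=\{k>0,\ 1+k\pm\tau>0\}.
\end{equation}
Equivalently, $y_\pm>-M$. These inequalities say that the two Ba\~nados coordinates used in Section 5.1 of \cite{KMM} increase along the slice. On $\Uc$ we define a map $\Phi:(k,\tau)\mapsto(T_+,T_-)$ by
\begin{equation}\label{map}
\lambda_\pm=\frac{M+R\pm J}2,\qquad
\xi_\pm=\sigma+\frac{Y_\pm}{2\lambda_\pm},\qquad
T_\pm(\xi_\pm)=\lambda_\pm^2\,\frac{y_\pm-M}{y_\pm+M}.
\end{equation}
Here $\lambda_\pm>0$, and each $\xi_\pm$ is a good angular coordinate because
\begin{equation}\label{forms}
\lambda_\pm\,d\xi_\pm=\tfrac12(y_\pm+M)\,d\sigma,\qquad
\lambda_\pm^{-1}T_\pm\,d\xi_\pm=\tfrac12(y_\pm-M)\,d\sigma .
\end{equation}
Integrating the second relation gives the mean values
\begin{equation}\label{L}
4L_\pm=(R\pm J)^2-M^2 .
\end{equation}

\subsection{The inverse map}

Given $T_\pm$, equation \eqref{L} determines
\begin{equation}\label{invA}
J=\frac{L_+-L_-}R,\qquad M=\sqrt{R^2+J^2-2(L_++L_-)},
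\end{equation}
and with them $\lambda_\pm$. Note that $\lambda_\pm^2-L_\pm=M\lambda_\pm$. Subtracting the two relations \eqref{forms} gives $d\sigma=(\lambda_\pm^2-T_\pm)\,d\xi_\pm/(M\lambda_\pm)$. The periodic function $\xi_\pm-\sigma$ has zero mean in $\sigma$. It also has zero mean in $\xi_\pm$, since $\oint(\xi_\pm-\sigma)\,d(\xi_\pm-\sigma)=0$. Hence, if $Z_\pm$ is the zero-mean primitive of $T_\pm-L_\pm$,
\begin{equation}\label{invB}
\sigma=\xi_\pm-\frac{Z_\pm(\xi_\pm)}{M\lambda_\pm},\qquad
y_\pm(\sigma)=M\,\frac{\lambda_\pm^2+T_\pm(\xi_\pm)}{\lambda_\pm^2-T_\pm(\xi_\pm)}.
\end{equation}

Let $\Vc$ be the open set of pairs $(T_+,T_-)$ for which these formulas give
\begin{equation}\label{image}
M^2>0,\qquad\lambda_\pm>0,\qquad T_\pm<\lambda_\pm^2,\qquad y_+(\sigma)+y_-(\sigma)>0 .
\end{equation}
These conditions hold on $\Phi(\Uc)$. Conversely, on $\Vc$ the functions \eqref{invB} obey $y_\pm>-M$ and have mean $\lambda_\pm+L_\pm/\lambda_\pm=R\pm J$. They therefore define a point of $\Uc$, which \eqref{map} sends back to $T_\pm$. So $\Phi:\Uc\to\Vc$ is a smooth bijection with smooth inverse.

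\subsection{Computation of the symplectic form}

We first treat one chirality and drop the label $\pm$. Since $k\,ds=M\,d\sigma$ and $(1\pm\tau)\,ds=y_\pm\,d\sigma$, the relations \eqref{forms} are equivalent to
\begin{equation}\label{conj}
A\,ds=\Lambda\hat A\Lambda^{-1}d\xi,\qquad\Lambda=\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2}).
\end{equation}
In particular, $A$ and $\hat A$ have conjugate holonomies and the same winding.

For a variation $\delta$ in $\Uc$, let $\mu=\delta\lambda/\lambda$, let $\chi$ be the variation of $\xi$ at fixed $s$, and let $\delta T$ be taken at fixed $\xi$. We regard the periodic function $\chi$ as a function of $\xi$. Varying \eqref{conj} gives
\begin{equation}\label{dA}
\delta A\,ds=\Lambda\big(\delta\hat A+(\chi\hat A)'+[\mu e_2,\hat A]\big)\Lambda^{-1}d\xi .
\end{equation}
It follows that $\delta A=D\eps$ if and only if $\delta\hat A=\hat\eps'+[\hat\eps,\hat A]$, where
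\begin{equation}\label{epsrel}
\eps=\Lambda\big(\hat\eps+\chi\hat A+\mu e_2\big)\Lambda^{-1}.
\end{equation}
Thus $d\Phi$ maps the tangent space of each leaf bijectively onto the tangent space of a product of Virasoro orbits.

Take two such tangent vectors. Inserting \eqref{Ahat}, \eqref{dA} and \eqref{epsrel},
\begin{align}
\oint\tr(\eps_1\delta_2A)\,ds
&=\oint\Big[(v_1+\chi_1)\big(\delta_2T-\mu_2T+(T\chi_2)'\big)\nonumber\\
&\qquad\qquad+\big(Tv_1-\tfrac12v_1''+T\chi_1\big)(\mu_2+\chi_2')\Big]d\xi\nonumber\\
&=\oint\Big[v_1\delta_2T+\chi_1\delta_2T-\chi_2\delta_1T+T(\chi_1\chi_2'-\chi_1'\chi_2)\Big]d\xi .\label{key}
\end{align}
In the second step the terms containing $\mu_2$ integrate to zero, and the terms bilinear in $v_1$ and $\chi_2$ combine into $-\chi_2\delta_1T$ by \eqref{coad}. This is where the central term is absorbed.

The first term of \eqref{key} is the Virasoro form. To identify the rest, define the phase space one-form $\Theta=\oint T\chi\,d\xi$. At fixed $s$ we have $\delta(T\p_s\xi)=(\delta T+(T\chi)')\,\p_s\xi$, and so
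\begin{equation}
\delta\Theta(\delta_1,\delta_2)=\oint\Big[\big(\delta_1T+(T\chi_1)'\big)\chi_2-\big(\delta_2T+(T\chi_2)'\big)\chi_1\Big]d\xi .
\end{equation}
This is minus the last three terms of \eqref{key}. Combining the two chiralities,
\begin{equation}\label{diff}
\Omega=\Phi^*\hat\Omega-\frac1{8\pi G}\,\delta(\Theta_+-\Theta_-).
\end{equation}

It remains to show that $\Theta_+-\Theta_-$ is closed. We compute it with variations taken at fixed $\sigma$, for which
\begin{equation}
\chi_\pm=\delta\Big(\frac{Y_\pm}{2\lambda_\pm}\Big)-\frac{y_\pm+M}{\lambda_\pm(y_++y_-)}\,\delta s,\qquad\delta s=\frac{\delta Y_++\delta Y_-}2 .
\end{equation}
We use \eqref{forms}, the vanishing means of $Y_\pm$ and $\delta Y_\pm$, and $\oint Y_\pm Y_\pm'\,d\sigma=0$. The result is
\begin{equation}
\Theta_\pm=\frac14\oint Y_\pm'\,\delta Y_\pm\,d\sigma-\frac12\oint\frac{y_\pm^2-M^2}{y_++y_-}\,\delta s\,d\sigma .
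\end{equation}
The denominator cancels in the difference, leaving $y_+-y_-=2J+Y_+'-Y_-'$. Since $\delta s$ has zero mean,
\begin{align}
\Theta_+-\Theta_-&=\frac14\oint\Big[Y_+'\delta Y_+-Y_-'\delta Y_--(Y_+'-Y_-')(\delta Y_++\delta Y_-)\Big]d\sigma\nonumber\\
&=\frac14\,\delta\oint Y_+Y_-'\,d\sigma .
\end{align}
This is exact, and \eqref{diff} becomes
\begin{equation}\label{main}
\Omega=\Phi^*\hat\Omega .
\end{equation}

The statement about brackets now follows. In the original variables the Virasoro modes are
\begin{equation}\label{gens}
\Lc_n^\pm=\frac{\lambda_\pm}{16\pi G}\oint(1-k\pm\tau)\,e^{\mp in\xi_\pm(s)}\,ds .
\end{equation}
The function $\xi_\pm(s)$ is built from integrals of $k$ and $\tau$, so these functionals have smooth gradients. Their Hamiltonian vectors are therefore tangent to the leaves, and are fixed uniquely by $\Omega(X_F,\cdot)=\delta F$. By \eqref{main} they are the images under $d\Phi^{-1}$ of the Virasoro Hamiltonian vectors. Hence the functions \eqref{gens} obey \eqref{vir} exactly under the brackets \eqref{alg}. No assumption about the holonomies was made.

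\subsection{Hamiltonian and geometric action}

Equations \eqref{HP} and \eqref{invA} give $P=\Lc_0^+-\Lc_0^-$ and
\begin{equation}\label{Hexact}
H=\frac c{6\rho_c}\left(1-\sqrt{1-\frac{12\rho_c}c(\Lc_0^++\Lc_0^-)+\frac{36\rho_c^2}{c^2}(\Lc_0^+-\Lc_0^-)^2}\,\right).
\end{equation}
The square root equals $M/R$. On the vacuum orbit, substituting \eqref{level} turns \eqref{Hexact} into \eqref{spec}. On any product of orbits \eqref{schw}, the exact geometric action is
\begin{equation}\label{action}
S=\int\Big(\Upsilon_{\nu_+}[f_+]-\Upsilon_{\nu_-}[f_-]-H\,\frac{dt}R\Big).
\end{equation}
The kinetic term is undeformed, and all interactions enter through the two zero modes in \eqref{Hexact}. The stress tensor on the wall is obtained from $f_\pm$ by applying \eqref{schw}, \eqref{invB} and \eqref{recon} in turn.

As a check, we linearize around global AdS$_3$, where $M=\alpha R$ and $y_\pm=R$. For nonzero modes, \eqref{map} gives $\delta T_\pm=\frac12M\delta y_\pm$, and then \eqref{recon} gives
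\begin{equation}
Q_n=\frac{(\alpha+1)\Lc_n^++(\alpha-1)\Lc^-_{-n}}{2\alpha}+\ldots
\end{equation}
This reproduces the central term $\frac c{12\alpha}(m^3-m)$ found in \cite{KMM}. It also shows that the approximate ladder operators $\frac{\alpha+1}2Q_n-\frac{\alpha-1}2\overline Q_{-n}$ of their Section 8 are the linearizations of $\Lc_n^+$.

\section{Eternal solutions}\label{sec:eternal}

\subsection{Time evolution}

We return to the whole of $\Gamma$. The equations generated by $\Hc[1]$ are
\begin{equation}\label{eom}
\p_tk=\p_s\tau,\qquad\p_t\tau=\p_s\frac{\tau^2-1}k .
\end{equation}
These are the equations of a Chaplygin gas, and their solution in Lagrangian coordinates is standard (see e.g.\ \cite{Brenier}). Define $\kappa_\pm=(1\pm\tau)/k$. Both $k$ and $1\pm\tau$ are conserved densities moving with velocity $\pm\kappa_\mp$, so their ratio obeys $(\p_t\pm\kappa_\mp\p_s)\kappa_\pm=0$.

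The form $dx=k\,ds+\tau\,dt$ is closed. We take $x=M\sigma$ at $t=0$, so that $x\cong x+2\pi M$. In the coordinates $(x,t)$ the equations become $(\p_t\pm\p_x)\kappa_\pm=0$. With $x_\pm=x\mp t$, the solution is
\begin{equation}\label{sol}
k=\frac2{\kappa_+(x_+)+\kappa_-(x_-)},\qquad 2\,ds=\kappa_+(x_+)\,dx_++\kappa_-(x_-)\,dx_- ,
\end{equation}
where $\kappa_\pm=y_\pm/M$ are the initial profiles.

During a time $\pi M$, the two profiles slide past each other by one full period. A solution is therefore eternal if and only if
\begin{equation}\label{crit}
\min\kappa_++\min\kappa_->0 .
\end{equation}
Indeed, if \eqref{crit} holds then $\p_xs$ is bounded below by a positive constant, and \eqref{sol} is smooth in $(s,t)$ for all time. If it fails, the denominator in \eqref{sol} first vanishes at some time in $(0,\pi M)$, and the energy density on the wall diverges.

\subsection{Curves in the hyperbolic plane}\label{sec:curves}

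Flat timelike surfaces in AdS$_3$ can be described by pairs of curves in the hyperbolic plane $\mathbb H^2$ \cite{LMP}, following work of Bianchi, Dajczer--Nomizu \cite{DN} and Kitagawa \cite{Kit}. We now relate these curves to the gravitational charges.

Set $F_\pm=\Psi_\pm^{-1}$, regarded as functions of $x$ on the slice $t=0$. Then
\begin{equation}\label{frame}
F_\pm'=-F_\pm\,(e_0+\kappa_\pm e_1).
\end{equation}
Identify $PSL(2,\mathbb R)$ with the unit tangent bundle of $\mathbb H^2$, in such a way that right multiplication by $e^{-\theta e_0}$ is a counterclockwise rotation by $\theta$ and right multiplication by $e^{-de_1}$ is geodesic flow by a distance $d$. Then \eqref{frame} describes a point that moves with velocity $\kappa_\pm$ along a direction which turns at unit rate.

Suppose that the state is in the vacuum sector and that $\kappa_+>0$ everywhere. The curve is then regular, with geodesic curvature $1/\kappa_+$. The holonomy condition says that it closes smoothly with rotation index one. In the Klein model geodesics are straight, so it is a closed plane curve with positive curvature and index one. It therefore bounds a strictly convex region $C_+$. Its perimeter is $\oint\kappa_+dx$ and its total curvature is $\oint dx$, so the Gauss--Bonnet theorem gives
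\begin{equation}\label{dict}
\operatorname{Area}(C_+)=2\pi(M-1),\qquad\operatorname{Perimeter}(C_+)=2\pi(R+J).
\end{equation}
The same holds for the other chirality, with $J\to-J$, whenever $\kappa_->0$.

It is convenient to rescale the levels. By \eqref{level} and \eqref{L},
\begin{equation}\label{n}
n_\pm\equiv\frac{24}cN_\pm=(R\pm J)^2-(M^2-1).
\end{equation}
For convex curves this is the deficit in the isoperimetric inequality of $\mathbb H^2$, divided by $4\pi^2$.

\subsection{Bound on the levels}

Consider any eternal solution in the vacuum sector. We do not assume that it lies in $\Uc$, or that both curves are convex. By the symmetry between the chiralities we may take $\kappa_*\equiv\min\kappa_+\geq\min\kappa_-$. Then \eqref{crit} gives
\begin{equation}\label{kstar}
\kappa_*>0,\qquad\kappa_->-\kappa_* .
\end{equation}
In particular the convex region $C_+$ exists.

We use a theorem of Kneser \cite{Kneser,PZ}: \emph{every smooth simple closed plane curve has an osculating circle contained in the closed region that it bounds.} Apply this to $\p C_+$ in the Poincar\'e disk. The circle lies in $C_+$, so it is a hyperbolic circle, of some radius $r$. It has second-order contact with $\p C_+$ at some point $x_0$, so the two geodesic curvatures agree there. This gives $\tanh r=\kappa_+(x_0)\geq\kappa_*$. The disk it bounds has area $2\pi(\cosh r-1)$. Comparing with \eqref{dict} we find $M\geq\cosh r$, and therefore
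\begin{equation}\label{Mbound}
\kappa_*<1,\qquad M>1,\qquad M\kappa_*\leq\sqrt{M^2-1}.
\end{equation}

From \eqref{kstar} and \eqref{Mbound} we have $\kappa_\pm>-1$. Since the profiles are only translated in time, the solution lies in $\Uc$ at all times. By \eqref{conj}, both $T_\pm$ satisfy the vacuum holonomy condition. Section \ref{sec:warm} then gives $n_\pm\geq0$, which is the statement
\begin{equation}\label{abs}
|R\pm J|\geq\sqrt{M^2-1}.
\end{equation}

Next we determine the signs. The quantity $R+J$ is positive by \eqref{dict}. The quantity $R-J$ is the mean of $M\kappa_-$, so
\begin{equation}
R-J>-M\kappa_*\geq-\sqrt{M^2-1}.
\end{equation}
Together with \eqref{abs}, this forces $R-J>0$. We may now take positive square roots in \eqref{n} and add them:
\begin{equation}\label{sum}
2R=\sqrt{n_++M^2-1}+\sqrt{n_-+M^2-1}.
\end{equation}
Because $M>1$, we conclude that
\begin{equation}\label{nbound}
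\sqrt{n_+}+\sqrt{n_-}<2R .
\end{equation}
This is \eqref{bound}.

Equation \eqref{sum} also shows that $M$ strictly decreases when either level increases. Hence $1<M\leq\sqrt{1+R^2}$. Equality on the right requires $n_\pm=0$, so that $T_\pm=-1/4$ and the state is global AdS$_3$. Inserting these inequalities and $|J|<R$ into \eqref{HP} gives \eqref{window}.

\subsection{Construction of solutions}\label{sec:construct}

Conversely, let $n_\pm\geq0$ obey \eqref{nbound}. Then \eqref{sum} has a unique solution $M>1$, and we can define $J$ by $R\pm J=\sqrt{n_\pm+M^2-1}$. In view of \eqref{dict}, we look for two convex regions of area $2\pi(M-1)$ with perimeters $2\pi(R\pm J)$. These perimeters are at least $2\pi\sqrt{M^2-1}$, which is the perimeter of a disk of that area.

Ellipses centered at the origin of the Klein model are enough. They are smooth and have positive geodesic curvature. Let $d_0$ be the Euclidean radius of the disk with the required area. For each major semi-axis $d\in[d_0,1)$ there is a unique minor semi-axis that gives the same area, and it depends continuously on $d$. The perimeter is continuous in $d$, equals that of the disk at $d=d_0$, and is at least $4\operatorname{artanh}d$. It therefore takes every required value.

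Choose such regions $C_\pm$. Parameterize each boundary by its integrated geodesic curvature $x$, which has period $2\pi M$, and let $\kappa_\pm(x)>0$ be the speeds. The functions $y_\pm(\sigma)=M\kappa_\pm(M\sigma)$ have means $R\pm J$, so \eqref{recon} defines a state in $\Uc$. It is in the vacuum sector because the curves are closed with rotation index one. It is eternal by \eqref{crit}, and it has the prescribed levels by \eqref{n}. Appendix \ref{app:emb} shows that its wall is embedded in global AdS$_3$ and encloses a smooth region $\text{Disk}\times\mathbb R$. This completes the proof of our second result.

It is instructive to compare \eqref{bound} with reality of the energy. At $P=0$, the energy \eqref{spec} is real for $N_\pm\leq c(R^2+1)/24$, while eternal solutions stop at $cR^2/24$. At $N_-=0$, the energy is real for every $N_+$ and is unbounded below, while eternal solutions stop at $N_+=cR^2/6$. At the edge of the allowed range $M\to1$, and the area of the convex regions shrinks to zero.

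\section{Quantization}\label{sec:quant}

\subsection{Spectrum}

Section \ref{sec:map} identifies a neighborhood of global AdS$_3$ in its leaf with an open subset of the product of two Virasoro vacuum orbits. We can therefore adopt the usual quantization of these orbits, in which each is replaced by the Virasoro vacuum module \cite{AS,Witten,CJ}. The levels $N_\pm$ become commuting operators with eigenvalues $0,2,3,\ldots$. The Hamiltonian is a function of these two operators alone, so there is no ordering to choose, and its eigenvalues are \eqref{spec} to all orders in $1/c$. The relation
\begin{equation}
H-\frac{3\rho_c}c\,(H^2-P^2)=-\frac c{12}+N_++N_-
\end{equation}
anticipated in \cite{KMM} holds exactly. This quantization is a choice, in that we have used the variables $T_\pm$ and added no quantum corrections to the function \eqref{Hexact}.

The levels generate two circle actions of period $2\pi$, which translate $T_+$ and $T_-$ separately. These preserve \eqref{crit}, so they act on the space of eternal solutions. The Bohr--Sommerfeld rule for this space retains the integer levels that obey \eqref{bound}. There are finitely many of them, and their energies lie in the window \eqref{window}. This gives a classical origin for a truncation of the spectrum. It does not determine the multiplicities, because \eqref{crit} is a pointwise condition on the fields and not only a condition on the levels.

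\subsection{An obstruction for local charges}

One might hope to represent the local charges on such a truncated Hilbert space while keeping their classical properties. This cannot be done. Let $\Kc[a]=\frac1{8\pi G}\oint ka\,ds$, which differs from $-\Hc[a]$ by a constant. Suppose that $\Kc[a]$ and $\Pc[a]$ are symmetric operators on a common invariant dense domain, depending linearly on the real trigonometric polynomial $a$. Assume that
\begin{enumerate}
\item[(i)] $[\Kc[a],\Kc[b]]=i\,\Pc[a'b-ab']$, which is the first line of \eqref{alg};
\item[(ii)] $\Kc[a]\geq0$ whenever $a\geq0$, which is the condition $k>0$;
\item[(iii)] $H$ is bounded below, so that $\Kc[1]\leq C$ for some constant $C$.
\end{enumerate}
The classical versions of all three hold on the eternal solutions of the vacuum sector. We show that the operator versions force $\Pc[h]=0$ for every $h$.

Applying (ii) to $\|a\|_\infty\pm a$ and using (iii) gives $\|\Kc[a]\|\leq C\|a\|_\infty$. Then (i) implies
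\begin{equation}\label{commbound}
\big\|\Pc[a'b-ab']\big\|\leq2C^2\|a\|_\infty\|b\|_\infty .
\end{equation}
Take $a=h\cos(ns/R)$ and $b=\sin(ns/R)$, for which
\begin{equation}
a'b-ab'=\tfrac12h'\sin(2ns/R)-\frac nR\,h .
\end{equation}
For $n$ larger than the degree of $h$, the function $h'\sin(2ns/R)$ is the derivative of a trigonometric polynomial bounded by $2\pi R\|h'\|_\infty$. Its contribution is controlled by \eqref{commbound} with $b=1$. We obtain
\begin{equation}
\frac nR\,\big\|\Pc[h]\big\|\leq2C^2\big(\|h\|_\infty+\pi R\|h'\|_\infty\big).
\end{equation}
Sending $n\to\infty$ gives $\Pc[h]=0$. Any quantum theory of the box with nonzero momentum and a lowest energy must therefore modify the commutator (i) or give up the local bound (ii).

\section{Discussion}\label{sec:disc}

We have shown that the nonlinear charge algebra of gravity in a box is, on the Ba\~nados domain, a pair of Virasoro algebras written in nonlocal coordinates. The cutoff changes the Hamiltonian to the $\TT$ function of the zero modes, and it restricts the allowed states to an open subset of the Virasoro orbits. The second effect is invisible in perturbation theory. In the vacuum sector it confines eternal solutions to exactly the range \eqref{bound}, on which the energy is real and bounded below.

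Several questions remain. The canonical map and the criterion \eqref{crit} apply to conical defects and black holes, but we have found the exact range of levels only for the vacuum. In the other sectors the curves close only up to an isometry of $\mathbb H^2$, and a different geometric inequality is needed. We have also proved the lower bound on the energy only for eternal solutions, and it would be good to know whether it extends to all initial data in the vacuum sector.

Finally, the inequality \eqref{bound} has the form of a holographic entropy bound, although its derivation involved no counting of states. A quantization of the space of eternal solutions might explain this. Section \ref{sec:quant} shows that such a quantization cannot keep all the classical properties of the local stress tensor.

\appendix

\section{Hamiltonian vector fields}\label{app:vec}

We use $[e_2,e_0]=e_1$, $[e_2,e_1]=e_0$ and $[e_0,e_1]=e_2$, together with $\tr e_1^2=-\tr e_0^2=\frac12$. Write $\eps_\pm=\gamma_\pm e_0+\beta_\pm e_1+\eta_\pm e_2$. The transformation \eqref{gauge} preserves the form \eqref{A} if and only if
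\begin{equation}
\delta k=\gamma_\pm'+(1\pm\tau)\eta_\pm,\qquad
\pm\delta\tau=\beta_\pm'+k\eta_\pm,\qquad
\eta_\pm'=k\beta_\pm-(1\pm\tau)\gamma_\pm .
\end{equation}
Set $\beta_\pm=b\pm\beta$, $\gamma_\pm=\gamma\pm a$ and $\eta_\pm=\zeta\pm\eta$. Sums and differences of the six equations give four constraints,
\begin{equation}
\zeta=-\frac{b'}k,\qquad\eta=-a'-\tau\zeta,\qquad\gamma=kb-\tau a-\zeta',\qquad\beta=\frac{\eta'+a+\tau\gamma}k ,
\end{equation}
and the two variations $\delta k=\gamma'+\zeta+\tau\eta$ and $\delta\tau=\beta'+k\eta$. The functions $a$ and $b$ are therefore free, and they determine everything else:
\begin{align}
\delta k&=-(\tau a)'-\tau a'+(kb)'+\Big(\frac{b'}k\Big)''-(1-\tau^2)\frac{b'}k,\\
\delta\tau&=-ka'+\Big(\frac{(1-\tau^2)a-a''}k\Big)'+(\tau b)'+\tau b'+\Big(\frac{(\tau b'/k)'+\tau(b'/k)'}k\Big)' .
\end{align}
Integrating these against a test function and comparing with \eqref{alg} shows that $\delta k=\{F,k\}$ and $\delta\tau=\{F,\tau\}$ for $F=\Hc[a]+\Pc[b]$. For the last term in $\delta\tau$, one uses
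\begin{equation}
\oint h\Big(\frac{(\tau b'/k)'+\tau(b'/k)'}k\Big)'ds=-\oint\frac{\tau\,(b''h'-b'h'')}{k^2}\,ds .
\end{equation}
Finally, for an arbitrary variation $\delta$,
\begin{equation}
\tr(\eps_+\delta A_+-\eps_-\delta A_-)=b\,\delta\tau-a\,\delta k ,
\end{equation}
which gives \eqref{pair}.

\section{Embedding of the wall}\label{app:emb}

Global AdS$_3$ is the universal cover of $PSL(2,\mathbb R)$ with the metric $-\det(g^{-1}dg)$. Given solutions of \eqref{frame}, let $\tilde F_-=F_-e^{-\pi e_0}$, so that $\tilde F_-'=-\tilde F_-(e_0-\kappa_-e_1)$. Define
\begin{equation}
g=F_+(x_+)\,\tilde F_-(x_-)^{-1},\qquad\hat n=-2F_+(x_+)\,e_2\,\tilde F_-(x_-)^{-1}.
\end{equation}
Using \eqref{sol} we find
\begin{equation}
dg=2F_+\,(e_0\,dt-e_1\,ds)\,\tilde F_-^{-1},\qquad\p_s\hat n=k\,\p_sg-\tau\,\p_tg .
\end{equation}
The surface $g$ thus has induced metric $-dt^2+ds^2$ and unit normal $\hat n$. Its extrinsic curvature has $K_{ss}=k$ and $K_{st}=\tau$, so it is the wall of the given solution.

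Now let $F_\pm$ be the unit tangent vectors of the ellipses $\p C_\pm$ of Section \ref{sec:construct}. As an isometry of $\mathbb H^2$, $g$ carries the tangent vector of $\p C_-$ at $x_-$ to minus the tangent vector of $\p C_+$ at $x_+$. The regions $gC_-$ and $C_+$ then lie on opposite sides of a common tangent geodesic. By strict convexity they meet at a single point, so $g$ determines $x_\pm$ modulo their periods. The wall is therefore an embedded torus in $PSL(2,\mathbb R)$.

Deforming the two ellipses into disks gives an isotopy of embedded tori. For disks centered at a point $o$, the torus is $\{g:\operatorname{dist}(o,go)=\text{const}\}$. This is the round wall, which encloses a solid torus around a timelike geodesic and has $\hat n$ as its outward normal. By isotopy extension the original wall also encloses a solid torus, with $\hat n$ pointing outward and with the circles of constant $t$ contractible inside it. Its lift to global AdS$_3$ is the required region $\text{Disk}\times\mathbb R$.

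\end{document}
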